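\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

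\title{On the field of definition of a simple $\mathcal{D}$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\subset K$ be algebraically closed fields of characteristic zero, let $X$ be a smooth variety over $k$ and let $M$ be a simple $\mathcal{D}$-module on $X_K$. We prove that $M$ is defined over $k$ as soon as its $p$-supports do not depend on the parameters of $K$ over $k$. One sufficiently general reduction is enough, and $M$ need be neither regular nor holonomic. Thus only countably many simple $\mathcal{D}$-modules on a complex variety have given $p$-supports. In particular, semisimple holonomic modules with constant $p$-support have the algebraicity that the conjectures of Bombieri--Dwork and of Kontsevich lead one to expect. We also show that the number of moduli of the $p$-supports of a family of holonomic modules is independent of $p$, for $p$ large, and we extend the main theorem to enveloping algebras and quantum tori.
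\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$, the crystalline differential operators on a smooth variety $Y$ form a finite module over their center, which is the algebra of functions on the cotangent space $T^*Y'$ of the Frobenius twist of $Y$ \cite{BMR}. A coherent module therefore has a support in $T^*Y'$, its $p$-support. For a flat connection, this is the spectral variety of the $p$-curvature. A $\mathcal{D}$-module in characteristic zero can be reduced modulo almost all primes, and Kontsevich \cite{Kontsevich} proposed to regard the resulting collection of $p$-supports as its classical limit. For a holonomic module they are Lagrangian subvarieties, by \cite{Bitoun}. See also \cite{vdB} and \cite{Etingof}.

The $p$-supports do not determine the module. Indeed all Gauss--Manin connections have nilpotent $p$-curvature \cite{Katz}, so their $p$-support is the zero section. But the ambiguity is expected to be discrete. According to the Bombieri--Dwork conjecture, see \cite{AndreG}, an irreducible connection with nilpotent $p$-curvatures is of geometric origin, and a given variety carries only countably many of those. Kontsevich's irregular version of the conjecture \cite{Kontsevich} replaces the zero section by an exact Lagrangian cycle and periods by exponential integrals. This raises the following rigidity problem: \emph{can a simple $\mathcal{D}$-module depend on a transcendental parameter on which its $p$-supports do not depend?}

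We prove that it cannot. Let $k\subset K$ be algebraically closed fields of characteristic zero, for example $\Qb\subset\mathbb{C}$. Let $X$ be a smooth variety of dimension $n$ over $k$ and let $M$ be a coherent $D_{X_K}$-module. Spread out $X$ over a finitely generated ring $R_0\subset k$, and spread out $M$ to a module $\cM$ over a finitely generated ring $R$ with $R_0\subset R\subset K$ (Definition \ref{defi:model}). A homomorphism $v\colon R_0\to\Fp$ gives a variety $X_v$. Its extensions $w\colon R\to\Fp$ are the points of a variety $T_v$, which parametrizes a family of $D_{X_v}$-modules $\cM_w$. We call $v$ general if it does not kill a suitable nonzero element of $R_0$. For $k=\Qb$ this excludes only finitely many $p$. We obtain the following results.

\begin{enumerate}[(a)]
\item \label{item:dim} (Theorem \ref{thm:dimension}) For general $v$, the closure of the union of the $p$-supports of the $\cM_w$ has dimension $\delta(M)$, where $\delta(M)$ is the largest dimension of a coherent submodule of $M$ \emph{considered as a $D_X$-module over $k$}.

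\item \label{item:main} (Theorem \ref{thm:main}) Suppose that $M$ is simple. If, for one general $v$, the $p$-support of $\cM_w$ is the same for a Zariski dense set of $w\in T_v$, then $M$ is defined over $k$.

\item \label{item:moduli} (Theorem \ref{thm:moduli}) Suppose that $M$ is holonomic and nonzero. The number of moduli of the $p$-supports of the $\cM_w$ is the same for all general $v$. It is equal to $\delta(M^{\boxtimes m})-mn$ for $m$ large, and it vanishes if and only if all the composition factors of $M$ are defined over $k$.

\item \label{item:algebras} (Theorem \ref{thm:algebras}) Statement (\ref{item:main}) also holds for simple modules over enveloping algebras of finite dimensional Lie algebras and over quantum tori.
\end{enumerate}

It follows that the $p$-supports of a simple $\mathcal{D}$-module on a complex variety determine it up to countably many possibilities (Corollary \ref{cor:countable}). It also follows that a simple holonomic module whose $p$-supports are the reductions of a Lagrangian subvariety $\Lambda\subset T^*X$ is defined over every algebraically closed field of definition of $X$ and $\Lambda$ (Corollary \ref{cor:constant}). For instance, a semisimple complex connection on a variety over $\Qb$ whose $p$-curvature is nilpotent for infinitely many $p$ is defined over $\Qb$.

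The following examples illustrate the statements and their hypotheses. In all of them $k=\Qb$, and $t\in K$ is transcendental.

\begin{enumerate}[(1)]
\item Let $X=\mathbb{A}^1$ and $M=K[x]e^{tx}$. The $p$-supports are the lines $\partial^p=t^p$, and they fill the plane as $t$ varies. Accordingly $e^{tx}$ generates over $k$ the free $D_X$-module $k[x,t]e^{tx}$, and $\delta(M)=2$.

\item Let $X=\mathbb{G}_m$ and $M=K[x^{\pm1}]x^t$. The $p$-support of $\cM_w$ is the zero section whenever $w(t)\in\mathbb{F}_p$. As $p$ varies, these points are dense in $\Spec\mathbb{Z}[t]$. So in (\ref{item:main}) it matters that the $w$ be dense in a fiber $T_v$.

\item On $\mathbb{P}^1-\{0,1,\infty\}$, consider the extension of $\mathcal{O}$ by $\mathcal{O}$ of class $dx/x+t\,dx/(x-1)$. Its $p$-curvatures are nilpotent, but it is not defined over $k$, because its isomorphism class determines the line spanned by this class. So (\ref{item:main}) fails for modules which are not semisimple.

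\item \label{ex:jacobian} Let $X$ be a projective curve of genus $g\geq1$. Line bundles with connection on $X$ have $2g$ moduli. Their $p$-supports are graphs of global $1$-forms, which have only $g$. Thus for every $p$ there are nontrivial families of simple modules with constant $p$-support. By (\ref{item:main}), a given curve in the moduli space in characteristic zero reduces to such a family for only finitely many $p$.
\end{enumerate}

Let us recall the earlier results closest to ours. Most of them concern the zero section. Katz \cite{Katz} proved that a connection with nilpotent $p$-curvatures has regular singularities and rational exponents, which leaves the accessory parameters free. For Fuchsian operators of order two, Dwork \cite{Dwork} showed that nilpotence allows only finitely many values of the accessory parameters for each $p$. Example (\ref{ex:jacobian}) shows that there is no such finiteness in general. For connections on projective varieties, the spectrum of the $p$-curvature defines a proper map on the moduli space, by Laszlo--Pauly \cite{LP} and Langer \cite{Langer}. This offers another approach to (\ref{item:main}) in that case. Andr\'e \cite{Andre} reduced Grothendieck's conjecture on $p$-curvatures to number fields, and Esnault--Groechenig \cite{EG} proved that rigid connections on projective varieties have nilpotent $p$-curvatures. For other supports, Dodd \cite{Dodd} studied the modules whose $p$-cycle is a smooth exact Lagrangian with multiplicity one. To our knowledge, (\ref{item:main}) was not known for irregular connections, nor in any generality for modules which are not holonomic.

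We do not prove that the modules in question are of geometric origin. Nor do we study how the monodromy varies when the variety itself moves, for which see \cite{Shankar} and \cite{PSW}.

\subsection{Outline of the proofs}

We do not use moduli spaces. Instead we forget that $K$ acts on $M$, and consider a coherent $D_X$-submodule $N\subset M$ which spans $M$ over $K$. Its dimension $\delta(M)$ is at least that of $M$. In Section \ref{sec:statement} we show that a simple $M$ is defined over $k$ if the two dimensions are equal. This step takes place in characteristic zero.

The dimension of $N$ can be read off from its $p$-support. So to prove (\ref{item:dim}), and with it (\ref{item:main}), we have to compare the $p$-support of $N$ with those of the $\cM_w$. The difficulty is that the inclusion of $N$ in $M$ might cease to be injective modulo $p$. Its cokernel is in general not coherent over $D_X$, nor is it a module over $D_{X_K}$, so the usual generic freeness does not apply to it. In Section \ref{sec:restriction} we filter this cokernel by coherent modules belonging to finitely many isomorphism classes, following an argument of Hochster and Roberts in commutative algebra \cite[Lemma 8.1]{HR}. This gives injectivity for all general $v$ at once.

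Section \ref{sec:holonomic} treats holonomic modules. There we obtain (\ref{item:moduli}) by applying (\ref{item:dim}) to the external powers of $M$. Finally (\ref{item:algebras}) is proved in Section \ref{sec:algebras}.

\subsection{Conventions}

Throughout, $k\subset K$ are algebraically closed fields of characteristic zero and $X$ is a smooth connected variety of dimension $n$ over $k$. Smooth schemes are separated and of finite type. If $\cY$ is smooth over a ring $B$, then $D_{\cY/B}$ is the sheaf of crystalline differential operators, that is the enveloping algebra of the relative tangent Lie algebroid. It commutes with base change, and we drop $B$ from the notation if it is a field. Modules are left modules. Base change is denoted by a subscript, which is either the new ring or the homomorphism to it. A $D_{X_K}$-module is \emph{defined over $k$} if it is isomorphic to $N_K$ for a coherent $D_X$-module $N$. The empty set has dimension $-\infty$.

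\section{The main theorem and its reduction to an equality of dimensions} \label{sec:statement}

\subsection{Dimensions and $p$-supports}

Let $\cY$ be smooth over a Noetherian ring $B$. The graded ring associated with the order filtration of $D_{\cY/B}$ is the algebra of functions on the relative cotangent space. Hence the sections of $D_{\cY/B}$ on an affine open subset form a Noetherian ring. Every coherent module has a good filtration, namely the one generated by a coherent $\mathcal{O}$-submodule which generates it.

Suppose that $B$ is a field and let $P$ be a coherent module with a good filtration. We denote by $d(P)$ the dimension of the support of $\gr P$. For $d\geq d(P)$, we denote by $e_d(P)$ the sum of the lengths of $\gr P$ at the generic points of the $d$-dimensional components of this support. These numbers do not depend on the good filtration, and $e_d(P)=0$ if and only if $d(P)<d$. In a short exact sequence, $d$ of the middle term is the maximum of the two others and $e_d$ is additive. See \cite[\S2.2 and Appendix D]{HTT}.

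\begin{lmm} \label{lmm:generic}
Let $B$ be a Noetherian domain, let $\cY$ be a smooth $B$-scheme with a finite affine open covering and let $\cP$ be a coherent $D_{\cY/B}$-module with a good filtration. After inverting a nonzero element of $B$, the following hold.
\begin{enumerate}[(1)]
\item On each member of the covering, the sections of every $\gr_i\cP$ and those of $\cP$ are free $B$-modules.
\item The number $d(\cP_F)$ is the same for all homomorphisms from $B$ to a field $F$.
\end{enumerate}
\end{lmm}

\begin{proof}
The assertion on the $\gr_i\cP$ is the graded form of generic freeness \cite[Theorem 14.4]{Eisenbud}. Lifting their bases gives a basis for $\cP$. It follows that the filtration induces a good filtration of $\cP_F$, with associated graded $(\gr\cP)_F$. Thus $d(\cP_F)$ is the dimension of a fiber of the support of $\gr\cP$ over $\Spec B$. This dimension is constant on a dense open subset, by \cite[\S9.2]{EGA}.
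\end{proof}

Now let $Y$ be smooth over $\Fp$. By \cite[Lemma 1.3.2 and Theorem 2.2.3]{BMR}, the center $Z_Y$ of $D_Y$ is the algebra of functions on $T^*Y'$, and $D_Y$ is finite over it. In \'etale coordinates, $Z_Y$ is the polynomial algebra in the $\partial_i^p$ over the $p$-th powers of functions.

\begin{defi}
The \emph{$p$-support} of a coherent $D_Y$-module $P$ is its support as a $Z_Y$-module. It is a closed subset of $T^*Y'$, denoted $\supp P$.
\end{defi}

The next lemma is well known, compare \cite[Proposition 1]{Kontsevich} and \cite[\S\S3--4]{Bitoun}.

\begin{lmm} \label{lmm:dimsupp}
For every coherent $D_Y$-module $P$, one has $\dim\supp P=d(P)$.
\end{lmm}

\begin{proof}
We may assume that $Y$ is affine, with \'etale coordinates, and that $P\neq0$. Give $Z=Z_Y$ the induced filtration. Then $\gr Z$ is the ring of $p$-th powers in $\gr D_Y$. Since $\gr D_Y$ is finite over it, $\gr P$ is a finitely generated $\gr Z$-module of dimension $d(P)$.

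The Rees module $\widetilde P=\bigoplus P_i\hbar^i$ is finitely generated over the Rees ring of $Z$, which is a finitely generated, nonnegatively graded algebra. It has no $\hbar$-torsion and $\widetilde P[\hbar^{-1}]=P[\hbar^{\pm1}]$, so its dimension is $\dim\supp P+1$. Each component of its support is defined by a homogeneous prime ideal not containing $\hbar$. As $\hbar$ has positive degree, it is not a unit modulo this ideal. By Krull's principal ideal theorem, $\gr P=\widetilde P/\hbar\widetilde P$ has dimension $\dim\supp P$.
\end{proof}

\subsection{Models}

Let $M$ be a coherent $D_{X_K}$-module.

\begin{defi} \label{defi:model}
A \emph{model} of $M$ consists of finitely generated subrings $R_0\subset k$ and $R\subset K$ with $R_0\subset R$, a smooth $R_0$-scheme $\cX$ with $\cX_k=X$, and a coherent $D_{\cX_R/R}$-module $\cM$ with $\cM_K=M$, such that:
\begin{enumerate}[(i)]
\item the map $R\otimes_{R_0}k\to K$ is injective and the fibers of $\Spec R\to\Spec R_0$ are geometrically integral;
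\item $\cM$ is flat over $R$.
\end{enumerate}
\end{defi}

Any spreading out of $X$ and $M$ becomes a model after enlarging the rings. Indeed, Lemma \ref{lmm:generic} gives (ii), which is stable under base change. Write $R=R_0[t_1,\dots,t_r]$, and adjoin to $R_0$ and $R$ the coefficients of a finite set of generators of the ideal of relations over $k$ among the $t_i$. Then $R\otimes_{R_0}k$ is the subring $k[t_1,\dots,t_r]$ of $K$. So the generic fiber of $\Spec R\to\Spec R_0$ is geometrically integral. By \cite[Th\'eor\`eme 9.7.7]{EGA} all the fibers are, after inverting a nonzero element of $R_0$.

A \emph{reduction} is a homomorphism $v\colon R_0\to\Fp$, for some prime $p$. A property holds for \emph{general} $v$ if there is a nonzero $f\in R_0$ such that it holds whenever $v(f)\neq0$. A set of reductions is \emph{dense} if, for every nonzero $f\in R_0$, it contains some $v$ with $v(f)\neq0$. For $k=\Qb$, this means that it involves infinitely many primes.

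Given $v$, we put $X_v=\cX\otimes_v\Fp$ and $T_v=\Spec(R\otimes_v\Fp)$. Then $T_v$ is an integral variety, whose closed points are the extensions $w\colon R\to\Fp$ of $v$. The module $\cM_v=\cM\otimes_{R_0,v}\Fp$ on $X_v\times T_v$ is flat over $T_v$, and its fiber at $w$ is the coherent $D_{X_v}$-module $\cM_w$.

\begin{rem} \label{rem:open}
A dense open subset of $\Spec R$ meets $T_v$ for general $v$. Indeed its image in $\Spec R_0$ is constructible and contains the generic point.
\end{rem}

\subsection{The statement}

\begin{defi}
A model is \emph{isospectral at $v$} if the subset $\supp\cM_w$ of $T^*X_v'$ is the same for all $w$ in a Zariski dense set of closed points of $T_v$.
\end{defi}

A module which is defined over $k$ has a model with $R=R_0$, and this model is isospectral at every $v$. Our main result is the converse.

\begin{thm} \label{thm:main}
Let $M$ be a simple coherent $D_{X_K}$-module and fix a model of $M$. There is a nonzero $f\in R_0$ with the following property. If the model is isospectral at one reduction $v$ with $v(f)\neq0$, then $M$ is defined over $k$.
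\end{thm}

In particular it is enough that the model be isospectral at a dense set of reductions. The proof is completed in Subsection \ref{subsec:conclusion}.

\subsection{The dimension over $k$}

Let $M$ be a coherent $D_{X_K}$-module. We write $M|_k$ for its direct image under the affine morphism $X_K\to X$. It is a $D_X$-module, quasi-coherent over $\mathcal{O}_X$, on which $K$ acts by endomorphisms. It is the union of its coherent $D_X$-submodules. If $N$ is a large enough one, then $KN=M$, and we say that $N$ \emph{spans} $M$.

\begin{defi}
We denote by $\delta(M)$ the maximum of $d(N)$ over the coherent $D_X$-submodules $N$ of $M|_k$.
\end{defi}

\begin{lmm} \label{lmm:delta}
\begin{enumerate}[(1)]
\item If $N$ spans $M$, then $\delta(M)=d(N)$.
\item One has $\delta(M)\geq d(M)$, with equality if $M$ is defined over $k$.
\item If $0\to M'\to M\to M''\to0$ is exact, then $\delta(M)=\max(\delta(M'),\delta(M''))$.
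\end{enumerate}
\end{lmm}

\begin{proof}
Let $N$ span $M$. Every coherent submodule of $M|_k$ lies in a finite sum of submodules $cN$ with $c\in K^\times$, each of which is isomorphic to $N$. This proves (1). The map $N_K\to M$ is surjective and $d(N_K)=d(N)$, whence (2). Finally $N$ is an extension of its image in $M''$, which spans $M''$, by $N\cap M'$. Thus $\delta(M)=\max(d(N\cap M'),\delta(M''))$. Since $d(N\cap M')\leq\delta(M')\leq\delta(M)$, we get (3).
\end{proof}

\begin{prop} \label{prop:descent}
Let $M$ be simple. If $\delta(M)=d(M)$, then $M$ is defined over $k$.
\end{prop}

\begin{proof}
Put $d=d(M)$. As $M$ is simple, every nonzero coherent submodule of $M|_k$ spans $M$, and hence has dimension $d$. Choose one, $N$, for which $e_d(N)$ is minimal. For every nonzero coherent $N'\subset N$ we then have $e_d(N')=e_d(N)$, that is
\begin{equation} \label{eq:critical}
d(N/N')<d.
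\end{equation}

Let $L$ be the kernel of the surjection $N_K\to M$, and suppose that $L\neq0$. There are a finitely generated $k$-subalgebra $B\subset K$ and a coherent submodule $\cL\subset N_B$ with $\cL_K=L$. Put $\cQ=N_B/\cL$, so that $\cQ_K=M$. After inverting a nonzero element of $B$, the conclusions of Lemma \ref{lmm:generic} hold for $\cL$ and $\cQ$. Since $k$ is algebraically closed, there is a $k$-algebra homomorphism $b\colon B\to k$. By flatness of $\cQ$, the sequence
$$0\to\cL_b\to N\to\cQ_b\to0$$
is exact. Moreover $d(\cL_b)=d(L)$, so that $\cL_b\neq0$, and $d(\cQ_b)=d$. This contradicts (\ref{eq:critical}). Hence $N_K\cong M$.
\end{proof}

\section{Restriction of scalars and reduction modulo $p$} \label{sec:restriction}

In view of Proposition \ref{prop:descent}, it remains to express $\delta(M)$ in terms of the $p$-supports. Here $M$ is an arbitrary coherent module.

\subsection{Statement}

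\begin{thm} \label{thm:dimension}
Let $M$ be a coherent $D_{X_K}$-module and fix a model of $M$. There is a coherent $D_{\cX/R_0}$-module $\cN$ such that $N=\cN_k$ is a submodule of $M|_k$ which spans $M$, and such that for general $v$:
\begin{enumerate}[(1)]
\item $\cN_v$ and $\cM_v$ have the same annihilator in $D_{X_v}$;
\item for every Zariski dense set $W$ of closed points of $T_v$,
$$\supp\cN_v=\overline{\bigcup_{w\in W}\supp\cM_w};$$
\item this set has dimension $\delta(M)$.
\end{enumerate}
\end{thm}

\subsection{A filtration with finitely many kinds of quotients}

We isolate the part of the argument of \cite[Lemma 8.1]{HR} that we need, in a form which applies to noncommutative rings. The units $q_{ij}$ are equal to $1$ until Section \ref{sec:algebras}.

\begin{lmm} \label{lmm:HR}
Let $A$ be a left Noetherian ring and let $t_1,\dots,t_r$ be endomorphisms of an $A$-module $P$ such that $t_it_j=q_{ij}t_jt_i$, for central units $q_{ij}$ of $A$. Let $Q\subset P$ be a finitely generated submodule. Order $\mathbb{N}^r$ by total degree and then lexicographically, and put
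$$P_{\leq\alpha}=\sum_{\beta\leq\alpha}t^\beta Q,\qquad P_{<\alpha}=\sum_{\beta<\alpha}t^\beta Q,\qquad Q_\alpha=\{x\in Q:\ t^\alpha x\in P_{<\alpha}\}.$$
Then $P_{\leq\alpha}/P_{<\alpha}\cong Q/Q_\alpha$ and $Q_\alpha\subset Q_{\alpha+\gamma}$, for all $\alpha,\gamma\in\mathbb{N}^r$. Moreover only finitely many of the submodules $Q_\alpha$ are distinct.
\end{lmm}

\begin{proof}
The isomorphism is induced by $t^\alpha$. We have $t^\gamma t^\beta=t^{\beta+\gamma}$ up to a central unit, and the order is compatible with addition. So $t^\gamma P_{<\alpha}\subset P_{<\alpha+\gamma}$, which gives $Q_\alpha\subset Q_{\alpha+\gamma}$.

Suppose that $Q_{\alpha_1},Q_{\alpha_2},\dots$ are pairwise distinct. Every sequence of natural numbers has a nondecreasing subsequence. Applying this to each coordinate in turn, we may assume that $\alpha_{i+1}-\alpha_i\in\mathbb{N}^r$ for all $i$. The $Q_{\alpha_i}$ then form a strictly increasing chain in the Noetherian module $Q$, which is impossible.
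\end{proof}

Let $\pi\colon\cX_R\to\cX$ be the projection.

\begin{prop} \label{prop:flat}
Let $\cN\subset\pi_*\cM$ be a coherent $D_{\cX/R_0}$-submodule such that $R\cN=\pi_*\cM$. Then $\pi_*\cM/\cN$ becomes flat over $R_0$ after inverting a nonzero element of $R_0$.
\end{prop}

\begin{proof}
We may assume that $\cX$ is affine. Let $A$, $P$ and $Q$ be the global sections of $D_{\cX/R_0}$, $\pi_*\cM$ and $\cN$. Let $t_1,\dots,t_r$ generate the $R_0$-algebra $R$. They act on $P$ by commuting $A$-linear endomorphisms, and $P=\sum_\alpha t^\alpha Q$.

The ordered set $\mathbb{N}^r$ of Lemma \ref{lmm:HR} is isomorphic to $\mathbb{N}$, and $P_{\leq0}=Q$. Thus $P/Q$ is the union of an increasing sequence of submodules, starting from $0$, whose successive quotients are finitely generated $A$-modules belonging to finitely many isomorphism classes. By Lemma \ref{lmm:generic}, there is a nonzero $f\in R_0$ such that all these quotients become free over $R_0[1/f]$. Then $(P/Q)[1/f]$ is free as well.
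\end{proof}

\subsection{Conclusion} \label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
The quasi-coherent sheaf $\pi_*\cM$ is the union of its coherent $\mathcal{O}_{\cX}$-submodules. Choose one which contains generators of $\cM$ over each member of a finite affine covering of $\cX$, and let $\cN$ be the $D_{\cX/R_0}$-submodule that it generates. Then $\cN$ is coherent and $R\cN=\pi_*\cM$. Consider the maps
$$\cN\otimes_{R_0}k\longrightarrow\cM\otimes_{R_0}k=\cM\otimes_R(R\otimes_{R_0}k)\longrightarrow\cM\otimes_RK=M.$$
The first is injective because $k$ is flat over $R_0$. The second is injective by conditions (i) and (ii) of Definition \ref{defi:model}. So $N=\cN_k$ is a submodule of $M|_k$, and it spans $M$.

(1) By Proposition \ref{prop:flat}, the map $\cN_v\to\cM_v$ is injective for general $v$. So an operator which kills $\cM_v$ kills $\cN_v$. Conversely, $\cN_v$ generates $\cM_v$ over $\mathcal{O}(T_v)$, whose action commutes with that of $D_{X_v}$. So an operator which kills $\cN_v$ kills $\cM_v$.

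(2) The module $\cM_v$ is coherent over $Z_{X_v}\otimes\mathcal{O}(T_v)$. Let
$$\Sigma_v\subset T^*X'_v\times T_v$$
be its support. By Nakayama's lemma, the fiber of $\Sigma_v$ at $w$ is $\supp\cM_w$. The closure of the projection of $\Sigma_v$ to $T^*X'_v$ is the zero set of the annihilator of $\cM_v$ in $Z_{X_v}$. By (1), it is $\supp\cN_v$.

Since $\cM_v$ is flat over the integral scheme $T_v$, every irreducible component of $\Sigma_v$ dominates $T_v$. The image in $T_v$ of a nonempty open subset of $\Sigma_v$ therefore contains a nonempty open subset, and so meets $W$. Hence the fibers over $W$ have dense union in $\Sigma_v$, and (2) follows.

(3) For general $v$, Lemmas \ref{lmm:dimsupp}, \ref{lmm:generic} and \ref{lmm:delta} give $\dim\supp\cN_v=d(\cN_v)=d(N)=\delta(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lmm:generic} and \ref{lmm:dimsupp}, there is a dense open subset $U$ of $\Spec R$ such that $\dim\supp\cM_w=d(M)$ for all $w$ in $U$. Choose $f$ so that, whenever $v(f)\neq0$, the conclusions of Theorem \ref{thm:dimension} hold and $U$ meets $T_v$ (Remark \ref{rem:open}).

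Suppose that $v(f)\neq0$ and that $\supp\cM_w=S$ for all $w$ in a dense subset $W$ of $T_v$. Since $W$ meets $U$, we have $\dim S=d(M)$. By Theorem \ref{thm:dimension}, we also have $\dim S=\delta(M)$. We conclude by Proposition \ref{prop:descent}.
\end{proof}

Let us say that two coherent $\mathcal{D}$-modules on a smooth complex variety \emph{have the same $p$-supports} if they can be spread out over one finitely generated ring $R\subset\mathbb{C}$ in such a way that their $p$-supports agree at every $w\colon R\to\Fp$.

\begin{cor} \label{cor:countable}
Let $P$ be a coherent $\mathcal{D}$-module on a smooth connected complex variety. Up to isomorphism, only countably many simple coherent $\mathcal{D}$-modules have the same $p$-supports as $P$.
\end{cor}

\begin{proof}
The variety and $P$ are defined over a countable algebraically closed field $k\subset\mathbb{C}$. Let $M$ be simple with the same $p$-supports as $P$. After enlarging the rings, we have a model of $M$ and a spreading out $\cP$ of $P$ over $R_0$ such that $\supp\cM_w=\supp\cP_v$ whenever $w$ extends $v$. By Theorem \ref{thm:main}, $M$ is defined over $k$. But there are only countably many coherent $\mathcal{D}$-modules over $k$.
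\end{proof}

\section{Holonomic modules} \label{sec:holonomic}

We first draw the consequences for modules with constant $p$-support, without assuming simplicity. We then measure the variation of the $p$-supports in an arbitrary holonomic family.

\subsection{Constant supports and nilpotent connections}

Let $\Lambda\subset T^*X$ be a closed subvariety of dimension $n$, spread out over $R_0$. We denote by $\Lambda'_v\subset T^*X'_v$ the Frobenius twist of its reduction at $v$.

\begin{cor} \label{cor:constant}
Let $M$ be a holonomic $D_{X_K}$-module with a model. Suppose that, for a dense set of reductions $v$, one has $\supp\cM_w\subset\Lambda'_v$ for a Zariski dense set of $w\in T_v$. Then $M$ is a quotient of $N_K$ for a holonomic $D_X$-module $N$, and all the composition factors of $M$ are defined over $k$.
\end{cor}

\begin{proof}
For general $v$ we have $\dim\Lambda'_v=n$. So Theorem \ref{thm:dimension} gives $d(N)=\delta(M)\leq n$. By Lemma \ref{lmm:delta}, every composition factor $M'$ of $M$ satisfies $n=d(M')\leq\delta(M')\leq n$. It is thus defined over $k$, by Proposition \ref{prop:descent}.
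\end{proof}

In characteristic $p$, a flat connection has nilpotent $p$-curvature if and only if its $p$-support lies in the zero section. Its $p$-curvature vanishes if and only if it is killed by the ideal of the zero section.

\begin{cor} \label{cor:nilpotent}
Let $E$ be a vector bundle with flat connection on $X_K$, with a model $\cE$ which is a vector bundle. Suppose that, for a dense set of reductions $v$, all the $\cE_w$ with $w\in T_v$ have nilpotent $p$-curvature. Then:
\begin{enumerate}[(1)]
\item the semisimplification of $E$ is defined over $k$;
\item $E$ is a quotient of $N_K$ for a vector bundle with flat connection $N$ on $X$ such that, for general $v$, the $p$-curvature of the reduction of $N$ at $v$ is nilpotent (resp.\ zero) if and only if that of every $\cE_w$ with $w\in T_v$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) is Corollary \ref{cor:constant} for the zero section. For (2), take $\cN$ as in Theorem \ref{thm:dimension} and give it a good filtration. Choose $v$ in the given dense set for which Theorem \ref{thm:dimension} holds and Lemma \ref{lmm:generic} applies to $\cN$. Then $\supp\cN_v$ lies in the zero section. So $\cN_v$ is $\mathcal{O}$-coherent, and $\gr_i\cN_v=0$ for large $i$. By freeness of the $\gr_i\cN$, it follows that $\gr_iN=0$ for large $i$. Hence $N$ is $\mathcal{O}_X$-coherent, that is, a vector bundle with flat connection.

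The assertion on nilpotence is Theorem \ref{thm:dimension}(2). As $\cE_v$ is a vector bundle on the reduced scheme $X_v\times T_v$, it is killed by the ideal of the zero section if and only if all the $\cE_w$ are. So the assertion on vanishing follows from Theorem \ref{thm:dimension}(1).
\end{proof}

\begin{rem}
Thus, on a variety over $\Qb$, the Bombieri--Dwork conjecture for irreducible complex connections is equivalent to the same conjecture for connections over $\Qb$. Likewise, a complex connection whose semisimplification is not defined over $\Qb$ satisfies Grothendieck's conjecture in a strong form: its $p$-curvature is nilpotent for only finitely many $p$.
\end{rem}

\subsection{The number of moduli of the $p$-supports}

Let $M$ be a nonzero holonomic module with a model, and let $\Sigma_v\subset T^*X'_v\times T_v$ be the support of $\cM_v$, as above. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over the function field of $T_v$. Let $S_v\subset(T^*X'_v)_\Omega$ be the reduced fiber of $\Sigma_v$ at the corresponding generic point.

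\begin{defi}
The \emph{number of moduli} $\nu_v$ is the transcendence degree over $\Fp$ of the smallest algebraically closed subfield of $\Omega$ over which the subvariety $S_v$ is defined.
\end{defi}

Clearly $\nu_v\leq\tau$ for general $v$, where $\tau$ is the transcendence degree of $R$ over $R_0$.

\begin{thm} \label{thm:moduli}
Let $M$ be a nonzero holonomic $D_{X_K}$-module with a model, and let $m\geq\max(1,\tau)$. For general $v$,
$$\nu_v=\delta(M^{\boxtimes m})-mn.$$
This number is zero if and only if all the composition factors of $M$ are defined over $k$.
\end{thm}

We need a lemma on fields of definition. If $F\subset\Omega$ is an algebraically closed subfield, the \emph{$F$-closure} of a set of $\Omega$-points of an $F$-variety is the smallest closed subset defined over $F$ which contains it.

\begin{lmm} \label{lmm:powers}
Let $Y$ be a variety over $F$ and let $S\subset Y_\Omega$ be a nonempty closed subvariety of pure dimension $n$. Let $E\supset F$ be its smallest algebraically closed field of definition, and put $\nu=\trdeg(E/F)$. Suppose that $\Omega$ has infinite transcendence degree over $E$. Then for $m\geq\nu$, the $F$-closure of $S^m$ has dimension $mn+\nu$.
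\end{lmm}

\begin{proof}
This dimension is the maximum of $\trdeg(F(z_1,\dots,z_m)/F)$ over $z_1,\dots,z_m\in S(\Omega)$. It is at most $mn+\nu$, because $\trdeg(E(z_1,\dots,z_m)/E)\leq mn$.

For the other inequality we choose the $z_i$ inductively. Given $z_1,\dots,z_i$, let $F_i\subset E_i$ be the algebraic closures of $F(z_1,\dots,z_i)$ and $E(z_1,\dots,z_i)$, and put $c_i=\trdeg(E_i/F_i)$. Thus $c_0=\nu$. If $c_i>0$, then $E\not\subset F_i$, so some irreducible component $C$ of $S$ is not defined over $F_i$. If $c_i=0$, let $C$ be any component. In both cases $C$ is defined over $E$, and we let $z_{i+1}$ be a generic point of $C$ over $E_i$. Then $\trdeg(E_{i+1}/E_i)=n$, and so
$$c_{i+1}=c_i+n-\trdeg(F_{i+1}/F_i).$$
The $F_i$-closure of $z_{i+1}$ is irreducible, contains $C$, and has dimension $\trdeg(F_{i+1}/F_i)$. If $c_i>0$, it is different from $C$ and so its dimension exceeds $n$. Hence $c_i$ decreases strictly until it vanishes, and then remains zero. So $c_m=0$ and $\trdeg(F_m/F)=\trdeg(E_m/F)=mn+\nu$.
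\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
We use Bitoun's equidimensionality theorem \cite[Theorem 3.1.1]{Bitoun}: as $M$ is holonomic and nonzero, $\supp\cM_w$ has pure dimension $n$ for all $w$ in a dense open subset of $\Spec R$. For general $v$ this subset meets $T_v$. All the components of $\Sigma_v$ dominate $T_v$, so each of them has dimension $n+\dim T_v$. Therefore $S_v$ has pure dimension $n$.

The external power $\cM^{\boxtimes m}$, formed over $R$, is a model of $M^{\boxtimes m}$ on $X^m$. The support of its reduction at $v$ is the $m$-th fiber power of $\Sigma_v$ over $T_v$. By flatness its components dominate $T_v$, so the closure of its projection to $(T^*X'_v)^m$ is the $\Fp$-closure of $S_v^m$. For general $v$, this closure has dimension $\delta(M^{\boxtimes m})$ by Theorem \ref{thm:dimension}, and dimension $mn+\nu_v$ by Lemma \ref{lmm:powers}. This proves the formula.

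Since $S_v$ has pure dimension $n$, it is defined over $\Fp$ if and only if its $\Fp$-closure has dimension $n$. By Theorem \ref{thm:dimension}, for general $v$ this means that $\delta(M)=n$. By Lemma \ref{lmm:delta} and Proposition \ref{prop:descent}, the latter holds if and only if all the composition factors of $M$ are defined over $k$.
\end{proof}

\section{Enveloping algebras and quantum tori} \label{sec:algebras}

The proof of Theorem \ref{thm:main} uses few properties of differential operators. Here we verify them for another class of algebras.

\subsection{Statement}

Let $R_0\subset k$ be a finitely generated subring. Let $\cA$ be an $R_0$-algebra generated by elements $x_1,\dots,x_r$ such that, for $i<j$,
\begin{equation} \label{eq:relations}
x_ix_j-q_{ij}x_jx_i\in R_0+R_0x_1+\dots+R_0x_r,\qquad q_{ij}\in R_0^\times.
\end{equation}
Put $A=\cA_k$. A model of a finitely generated $A_K$-module $M$ is defined as in Definition \ref{defi:model}, with $\cM$ a finitely generated $\cA_R$-module. Let $v\colon R_0\to F$ be a homomorphism to an algebraically closed field, of any characteristic. We call $v$ \emph{admissible} if $\cA_v$ is a finite module over a finitely generated central $F$-subalgebra $Z_v$. In that case each $\cM_w$, for $w$ a closed point of $T_v=\Spec(R\otimes_vF)$, has a support in $\Spec Z_v$.

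There are two main examples. The first is the enveloping algebra of a Lie algebra which is free of finite rank over $R_0$. Every $v$ of positive characteristic is then admissible, by \cite{Jacobson}. The second is a quantum torus, whose generators are the coordinates and their inverses. Then $v$ is admissible whenever the $v(q_{ij})$ are roots of unity. This includes the $q$-difference modules whose supports are studied in \cite{Etingof}.

\begin{thm} \label{thm:algebras}
Let $M$ be a simple $A_K$-module and fix a model of $M$. There is a nonzero $f\in R_0$ with the following property. Suppose that, for one admissible $v$ with $v(f)\neq0$, the support of $\cM_w$ in $\Spec Z_v$ is the same for a Zariski dense set of $w\in T_v$. Then $M\cong N_K$ for an $A$-module $N$.
\end{thm}

\subsection{Proof}

Let $B$ be a Noetherian domain over $R_0$. Filter $\cA_B$ by the degree in the $x_i$. By (\ref{eq:relations}), $\gr\cA_B$ is a quotient of the skew polynomial ring over $B$ with relations $x_ix_j=q_{ij}x_jx_i$. Hence $\gr\cA_B$ and $\cA_B$ are Noetherian.

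\begin{lmm} \label{lmm:genericq}
Let $\cP$ be a finitely generated $\cA_B$-module with a good filtration. After inverting a nonzero element of $B$, every $\gr_i\cP$ is a free $B$-module of finite rank, and this rank is a polynomial in $i$ for large $i$.
\end{lmm}

\begin{proof}
The module $\gr\cP$ has a finite filtration whose quotients are graded modules generated by one homogeneous element. It is enough to treat such a quotient $P$, with generator $g$. Apply Lemma \ref{lmm:HR} to the ring $B$, the submodule $Bg$ and the endomorphisms $x_i$. We obtain a filtration of $P$ by graded $B$-submodules with quotients $B/I_\alpha$, placed in degree $|\alpha|+\deg g$. Only finitely many of the ideals $I_\alpha$ are distinct, and $I_\alpha\subset I_{\alpha+\gamma}$.

Invert a nonzero element which lies in all the nonzero $I_\alpha$. Then $P$ has a homogeneous basis indexed by the $\alpha$ with $I_\alpha=0$. These are the exponents of the monomials outside a monomial ideal, so the number of them of degree $i$ is a polynomial in $i$ for large $i$.
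\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebras}]
Let $P$ be a finitely generated module over $\cA_F$, for a field $F$, with a good filtration $(P_i)$. By Lemma \ref{lmm:genericq}, $\dim_FP_i$ is a polynomial in $i$ for large $i$. Let $d(P)$ be its degree, and for $d\geq d(P)$ let $e_d(P)$ be $d!$ times its coefficient of degree $d$. Then $e_d(P)$ is a nonnegative integer, which vanishes if and only if $d(P)<d$. Each of two good filtrations is contained in a shift of the other, so these numbers do not depend on the filtration. Good filtrations induce good filtrations on submodules and quotients. Hence $d$ takes the maximum and $e_d$ is additive in short exact sequences.

Lemma \ref{lmm:genericq} gives both assertions of Lemma \ref{lmm:generic}. Moreover $d(P)$ is the Gelfand--Kirillov dimension of $P$. If $v$ is admissible and $P$ is an $\cA_v$-module, it is thus equal to the Gelfand--Kirillov dimension of $P$ over $Z_v$, which is the dimension of its support, see \cite[Chapters 4 and 5]{KL}. This is the analogue of Lemma \ref{lmm:dimsupp}.

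These properties of $d$ and $e_d$, the Noetherian property and the two lemmas are all that was used about differential operators in Sections \ref{sec:statement} and \ref{sec:restriction}. Let $\cN\subset\cM$ be the $\cA$-submodule generated by a finite set of generators of $\cM$ over $\cA_R$. By Lemmas \ref{lmm:HR} and \ref{lmm:genericq}, $\cM/\cN$ becomes free after inverting a nonzero element of $R_0$. As in the proof of Theorem \ref{thm:dimension}, for general admissible $v$ the support of $\cN_v$ is then the closure of the union of the supports of the $\cM_w$, for $w$ in any dense subset of $T_v$, and it has dimension $d(\cN_k)$. As in the proof of Theorem \ref{thm:main}, the hypothesis gives $d(\cN_k)=d(M)$. The proof of Proposition \ref{prop:descent} now shows that $M\cong N_K$, where $N$ is a nonzero finitely generated $A$-submodule of $M$ of minimal multiplicity.
\end{proof}

\end{document}
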